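\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aut}{\mathsf{a}}
\newcommand{\cov}{\mathsf{c}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

\begin{document}

\title[Rates of mixing in rank one]{Rates of mixing in rank one:\\ optimal decay of correlations and Salem spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

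\begin{abstract}
We determine, up to a power of the logarithm, how fast a rank one transformation with singular spectrum can mix. For every $s\in(0,1]$ we construct a rank one transformation of a probability space whose spectrum is carried by a set of zero $s$-dimensional Hausdorff measure, and for which any two unions of tower levels have correlations $O(|t|^{-s/2}\log^4|t|)$. The exponent $s/2$ cannot be increased. The case $s=1$ answers, for singular spectrum, a question of Prikhod'ko on the Fourier decay of spectral measures in rank one. It follows that Salem measures of every dimension in $(0,1]$ occur as maximal spectral types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rank one transformations are built from a single sequence of Rokhlin towers. They have zero entropy and simple spectrum, yet Ornstein \cite{Orn72} showed that they can be mixing. This paper concerns the speed of that mixing. The arguments use only elementary renewal theory and Fourier analysis.

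\subsection{Informal account of the results}
Prikhod'ko \cite{Pri11} asked how fast the Fourier coefficients of the spectral measures of a rank one system can decay. For singular spectrum the decay exponent is at most $1/2$. He reached this exponent, up to an $\varepsilon$, in a wider class of systems \cite{Pri10,Pri13}. More generally, a spectrum of Hausdorff dimension $s$ limits the exponent to $s/2$. We show that rank one imposes no further limit:
\begin{center}
\emph{A rank one map can mix as fast as the dimension of its spectrum allows.}
\end{center}
The results are as follows.
\begin{itemize}
\item Optimal mixing: the rate $|t|^{-s/2}\log^4|t|$ is attained by all unions of levels, with a singular spectrum of dimension $s$ (Theorem~\ref{thm:main}).
\item Salem spectra: the Fourier and Hausdorff dimensions of the spectral measure are both equal to $s$ (Corollary~\ref{cor:salem}).
\item Convolution powers: they are singular exactly up to order $1/s$ (Corollary~\ref{cor:conv}).
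\item Dimension zero: every sub-polynomial rate of mixing is compatible with a zero-dimensional spectrum (Theorem~\ref{thm:zero}).
\end{itemize}

\subsection{The optimal rate of mixing}

\subsubsection{General setting: cutting and stacking}\label{sec:rank}
All intervals in $\Z$ are intervals of integers. A subset of $\Z$ is \emph{$h$-separated} if its distinct elements differ by at least $h$. Consider integers $1\le h_0<h_1<\cdots$ and $h_m$-separated sets $D_m\subset[0,h_{m+1}-h_m]$ such that
\begin{equation}\label{eq:finite}
r_m:=\#D_m\ge2,\qquad \prod_{m\ge0}\frac{r_mh_m}{h_{m+1}}>0 .
\end{equation}
At stage $m$, one cuts a tower of height $h_m$ into $r_m$ columns and places them at the positions $D_m$ of a tower of height $h_{m+1}$. The remaining positions are filled with new levels, called spacers. This produces an invertible measure preserving transformation $T$ of a probability space $(X,\mu)$ and sets $B_m$ with
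\[
B_m=\bigsqcup_{a\in D_m}T^aB_{m+1},\qquad h_m\,\mu(B_m)\to1 .
\]
The \emph{levels} $T^iB_m$, $0\le i<h_m$, of the $m$-th tower are disjoint, and the indicators of all levels span a dense subspace of $L^2(\mu)$. Such a $T$ is said to have \emph{rank one}. Background can be found in \cite{Fer97,Ryz20}.

\subsubsection{Spectral measures and the dimension barrier}
Write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. The spectral measure $\sigma_f$ of $f\in L^2(\mu)$ is defined by
\[
\widehat{\sigma_f}(t):=\int_\T e(t\theta)\,\mathrm{d}\sigma_f(\theta)=\langle f\circ T^{-t},f\rangle,\qquad t\in\Z .
\]
We say that \emph{the spectrum is carried by} $E\subset\T$ if $\sigma_f(\T\setminus E)=0$ for all $f$. Let $\sigma_m$ be the spectral measure of $\mu(B_m)^{-1/2}\one_{B_m}$. The tower structure gives
\begin{equation}\label{eq:riesz}
\sigma_m=\frac1{r_m}\Big|\sum_{a\in D_m}e(a\theta)\Big|^2\sigma_{m+1},\qquad \widehat{\sigma_m}(t)=0\quad\text{for }0<|t|<h_m .
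\end{equation}
These identities underlie the Riesz product formula of \cite{Bou93,CN94,KR97}.

Let $\mathcal H^s$ denote $s$-dimensional Hausdorff measure. For a finite positive measure $\nu$ on $\T$ and $0<s\le1$,
\begin{equation}\label{eq:barrier}
\sum_{t\ne0}|\widehat\nu(t)|^2|t|^{s-1}<\infty\quad\Longrightarrow\quad \nu(E)=0\ \text{ whenever }\ \mathcal H^s(E)=0 .
\end{equation}
For $s=1$ this is Plancherel's theorem. For $s<1$ it is the classical energy criterion; see \cite[Chapter~III]{KS63} and \cite[Chapter~8]{Mat95}.

\subsubsection{The main theorem}

\begin{mainthm}[Optimal rate of mixing]\label{thm:main}
For every $s\in(0,1]$ there is a rank one transformation $T$ of a probability space with the following properties.
\begin{enumerate}
\item[(i)] If $A$ and $A'$ are finite unions of levels, then for $|t|\ge2$,
\[
\big|\mu(A\cap T^tA')-\mu(A)\mu(A')\big|\le C_{A,A'}\,|t|^{-s/2}\log^4|t| .
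\]
In particular, $T$ is mixing.
\item[(ii)] There are $H_m\to\infty$ and sets $E_m\subset\T$, each a union of at most $2H_m^2$ arcs of length $2H_m^{-2/s}/\log H_m$, such that the spectrum is carried by $E:=\liminf_m E_m$. In particular, $\mathcal H^s(E)=0$ and the spectrum is singular.
\end{enumerate}
\end{mainthm}

\begin{remark*}
Only the power of the logarithm can be improved. Indeed, by \eqref{eq:barrier}, if the spectrum of a transformation is carried by an $\mathcal H^s$-null set, then no non-zero $f\in L^2$ has correlations $O(|t|^{-s/2}\log^{-b}|t|)$ with $b>1/2$.
\end{remark*}

\begin{remark*}
The closest earlier results are those of Prikhod'ko \cite{Pri10,Pri13}. He constructed transformations with simple spectrum and correlations $O(|t|^{-1/2+\varepsilon})$ for a dense family of functions. His construction concatenates randomly rotated copies of a tower, an operation that cutting and stacking does not allow. His theorem also leaves open whether the spectrum is singular. Related rank one constructions in infinite measure are discussed in \cite{Ryz11}. On a probability space, Ornstein's maps and the staircase maps are mixing \cite{Orn72,Ada98} and have singular spectrum \cite{Bou93,Kle96}. We know of no earlier rank one map for which the exponent $1/2$ was established.
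\end{remark*}

\begin{remark*}
An exponent larger than $1/2$ in (i) would force an absolutely continuous spectrum on the mean zero functions. Transformations with simple Lebesgue spectrum have recently been constructed \cite{OAI26}. Whether this can happen in rank one is the subject of a conjecture of Klemes and Reinhold \cite{KR97}, about which we make no claim.
\end{remark*}

\subsection{Salem spectra}
For a non-zero finite positive measure $\nu$ on $\T$, let $\dim_F\nu$ be the supremum of all $a\in[0,1]$ with $|\widehat\nu(t)|^2=O(|t|^{-a})$. Let $\dim_H\nu$ be the infimum of the Hausdorff dimensions of the sets carrying $\nu$. One calls $\nu$ a \emph{Salem measure} when the two numbers agree.

\begin{corollary}\label{cor:salem}
Let $T$ be as in Theorem~\ref{thm:main}, and let $\sigma$ be the spectral measure of $\one_{B_0}-\mu(B_0)$. Then $\sigma$ represents the maximal spectral type of $T$ on the mean zero functions, and
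\[
\dim_F\sigma=\dim_H\sigma=s .
\]
\end{corollary}

\subsection{Convolution powers}

\begin{corollary}\label{cor:conv}
The measure $\sigma^{*j}$ is singular for $1\le j\le1/s$, and has a density in $L^2(\T)$ for $j>1/s$.
\end{corollary}

\begin{remark*}
Ryzhikov \cite{Ryz24} obtained thresholds of this kind for Sidon constructions, which preserve an infinite measure.
\end{remark*}

\subsection{Zero-dimensional spectra}
By \eqref{eq:barrier}, any power rate of mixing forces the spectrum to have positive dimension. Nothing slower does.

\begin{theorem}\label{thm:zero}
Let $\rho:\{1,2,\dots\}\to(0,\infty)$ satisfy $t^\varepsilon\rho(t)\to\infty$ for every $\varepsilon>0$. There is a mixing rank one transformation of a probability space whose spectrum is carried by a set of Hausdorff dimension zero, and for which
\[
\mu(A\cap T^tA')-\mu(A)\mu(A')=O(\rho(|t|))
\]
for all finite unions of levels $A,A'$.
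\end{theorem}

\subsection{Organization of the paper}
In \S\ref{sec:outline} we describe the construction and state the four propositions on which it rests. The two corollaries are deduced from Theorem~\ref{thm:main} in \S\ref{sec:cor}. The propositions are proved in \S\S\ref{sec:junction}--\ref{sec:sampling}. They are assembled in \S\ref{sec:proof} to prove Theorems~\ref{thm:main} and \ref{thm:zero}.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

At each stage we design a stationary random $h_m$-separated subset of $\Z$, and take $D_m$ to be a very long sample of it. The random set has two layers. Short random spacers destroy the correlations between neighbouring towers. Long periodic repetitions, with varying prime periods, push the spectrum towards rationals with prime denominators.

Random spacers go back to Ornstein \cite{Orn72}. Averaging over prime periods is Kaufman's device for constructing Salem measures on well approximable numbers \cite{Kau81}.

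\subsection{Notation}
Subsets of $\Z$ are identified with their indicators. For a finitely supported $f:\Z\to\R$ and a bounded stationary process $\eta$, put
\begin{gather*}
\widehat f(\theta)=\sum_xf(x)e(x\theta),\qquad \aut_f(t)=\sum_xf(x)f(x+t),\\
\cov_\eta(t)=\operatorname{Cov}(\eta(0),\eta(t)).
\end{gather*}
Then $\aut_{f*g}=\aut_f*\aut_g$ and $\cov_{f*\eta}=\aut_f*\cov_\eta$. A \emph{word of length $h$} is a function $\chi:\Z\to\{0,1\}$ supported in $[0,h)$. The distance from $\theta$ to $\Z$ is $\|\theta\|$. The target rate is
\[
\psi_s(t)=(3+|t|)^{-s/2}\log^4(3+|t|).
\]

For integers $2\le S\le h$, the \emph{law $\mathcal L(h,S)$} is the law of $h+Y+Y'$, where $Y,Y'$ are independent and uniform on $[0,S]$. It has mean $h+S$ and is supported in $[h,3h]$.

\subsection{Random spacers and the junction estimate}
Given a large $h$, set
\[
S=\lceil\sqrt h\,\rceil,\qquad \ell=h+S .
\]
Let $\zeta=\zeta_h$ be the stationary renewal process on $\Z$ whose gaps have law $\mathcal L(h,S)$. For a word $\chi$ of length $h$, the process $\chi*\zeta$ consists of copies of $\chi$ separated by random runs of spacers.

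The choice of $S$ balances two effects. The spacers occupy a fraction about $S/h$ of the sites, while adjacent copies of $\chi$ have a correlation of about $1/S$.

\begin{proposition}[Junction estimate]\label{prop:junction}
There are absolute constants $h_*$ and $C$ with the following property. Let $h\ge h_*$, let $\chi$ be a word of length $h$, and let $d\in[0,1]$. Suppose that $y=\chi-d\one_{[0,h)}$ satisfies $\|\widehat y\|_\infty\le\sqrt h\log h$. Then
\[
\Big|\cov_{\chi*\zeta}(t)-\frac{\aut_y(t)}h\Big|\le\frac{C\log^4h}{\sqrt{h+|t|}}\qquad\text{for all }t\in\Z .
\]
\end{proposition}

\subsection{Periodic blocks}\label{sec:blockdef}
Fix $s\in(0,1]$ and $h\ge h_*$, and let $H$ be large in terms of $s$ and $h$. Let $\mathcal P$ be the set of primes in $(H,2H]$, so that $\#\mathcal P\asymp H/\log H$. Put
\[
W=H^{2/s}\log H,\qquad K=\lceil W\log^2H\rceil,
\]
and
\begin{equation}\label{eq:E}
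E(H)=\big\{\theta\in\T:\ |\theta-a/p|\le1/W\text{ for some }p\in\mathcal P,\ a\in\Z\big\}.
\end{equation}

A \emph{block} is built from three independent objects:
\begin{itemize}
\item a length $\Lambda$ with law $\mathcal L(K,K)$;
\item a prime $p$, uniform in $\mathcal P$;
\item a renewal set $\zeta^0\subset[0,\infty)$, started at $0$, whose gaps have law $\mathcal L(h,S)$.
\end{itemize}
With $G=\zeta^0\cap[0,p-h]$, the block is the interval $[0,\Lambda)$ together with its subset
\[
(G+p\Z)\cap[0,\Lambda-h].
\]
Let $\xi$ be the stationary concatenation of independent blocks, and let $\kappa=\E\xi(0)$. The set $\xi$ is $h$-separated.

The next two propositions say that $\xi$ and $\zeta$ have almost the same covariance, although the spectrum of $\xi$ lies essentially in $E(H)$.

\begin{proposition}[Covariance of the block process]\label{prop:cov}
Fix $s$ and $h$. As $H\to\infty$,
\[
\kappa\to\frac1\ell\qquad\text{and}\qquad\sup_{t\in\Z}\frac{|\cov_\xi(t)-\cov_\zeta(t)|}{\psi_s(t)}\to0 .
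\]
For each fixed large $H$, the function $\cov_\xi$ decays exponentially.
\end{proposition}

\begin{proposition}[Spectral localization]\label{prop:loc}
Let $H$ be large in terms of $s$ and $h$, let $h'\ge K$, and let $D$ be any realization of $\xi\cap[0,h'-h]$. If $\nu$ is a probability measure on $\T$ with $\widehat\nu(t)=0$ for $0<|t|<h'$, then
\[
\int_{\T\setminus E(H)}|\widehat{\one_D}|^2\,\mathrm{d}\nu\le\frac{Ch'}{\log H},
\]
where $C$ is absolute.
\end{proposition}

\subsection{Sampling}
The last proposition passes from the random model to a deterministic tower. Its first conclusion is the hypothesis of Proposition~\ref{prop:junction} at the next stage.

\begin{proposition}[A good sample]\label{prop:sample}
Fix $s$, $h$ and a large $H$. For every sufficiently large $h'$ there is a realization $D$ of $\xi\cap[0,h'-h]$ with the following property. For every word $\chi$ of length $h$, the number $d=\kappa\sum_x\chi(x)$ lies in $[0,1]$, and the function $y=\chi*\one_D-d\one_{[0,h')}$ satisfies
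\begin{gather}
\|\widehat y\|_\infty\le\sqrt{h'}\log h',\label{eq:S1}\\
\Big|\frac{\aut_y(t)}{h'}-\cov_{\chi*\xi}(t)\Big|\le\frac{\log h'}{\sqrt{h'+|t|}}\qquad\text{for all }t\in\Z.\label{eq:S2}
\end{gather}
\end{proposition}

Propositions~\ref{prop:junction}, \ref{prop:cov} and \ref{prop:sample} show that the covariances of the models at consecutive stages differ by a summable amount. This gives part (i) of Theorem~\ref{thm:main}. Part (ii) comes from Proposition~\ref{prop:loc} and \eqref{eq:riesz}.

\section{Salem spectra and convolution powers}\label{sec:cor}

Here we take Theorem~\ref{thm:main} for granted.

\subsection{Proof of Corollary~\ref{cor:salem}}
Put $f_m=\one_{B_m}-\mu(B_m)$. Then
\[
\sigma_m=\mu(B_m)\delta_0+\sigma_{f_m}/\mu(B_m).
\]
By (i), the Fourier coefficients of $\sigma_{f_m}$ tend to zero, so $\sigma_{f_m}$ has no atoms. The polynomial in \eqref{eq:riesz} has finitely many zeros. Hence all the measures $\sigma_{f_m}$ are equivalent. The translates of the $f_m$ span a dense subspace of the mean zero functions, so $\sigma=\sigma_{f_0}$ has maximal type there.

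Part (i) gives $\dim_F\sigma\ge s$, and part (ii) gives $\dim_H\sigma\le s$. Finally, $\dim_F\sigma\le\dim_H\sigma$ by \eqref{eq:barrier}. \qed

\subsection{Proof of Corollary~\ref{cor:conv}}
If $js>1$, then $\widehat\sigma^{\,j}\in\ell^2(\Z)$ by (i).

Suppose that $js\le1$. The measure $\sigma^{*j}$ is carried by $\liminf_mE_m^{(j)}$, where $E_m^{(j)}$ is the $j$-fold sumset of $E_m$. The Lebesgue measure of $E_m^{(j)}$ is at most
\[
(2H_m^2)^j\cdot\frac{2jH_m^{-2/s}}{\log H_m}\le\frac{2^{j+1}j}{\log H_m}\longrightarrow0 .
\]
So $\sigma^{*j}$ is singular. \qed

\section{The junction estimate}\label{sec:junction}

All constants in this section are absolute.

\subsection{An elementary renewal lemma}
Let $X$ have law $\mathcal L(h,S)$, where for the moment $2\le S\le h$ are arbitrary. Put $\varphi(\theta)=\E e(X\theta)$. Then $|\varphi|$ is a normalized Fej\'er kernel, and the usual bound for it reads
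\[
|\varphi(\theta)|=\Big(\frac{\sin\pi(S+1)\theta}{(S+1)\sin\pi\theta}\Big)^2\le\frac1{1+cS^2\|\theta\|^2}.
\]
Since $(1+x)^j\ge1+jx$, it follows that
\begin{equation}\label{eq:phi}
\int_\T|\varphi(\theta)|^j\,\mathrm{d}\theta\le\frac C{S\sqrt j}\qquad(j\ge1).
\end{equation}
Let $u(t)$ be the probability that the renewal set started at $0$, with gaps distributed as $X$, contains $t$.

\begin{lemma}\label{lem:renewal}
For all $t\ge0$,
\[
\Big|u(t)-\frac1{h+S}\Big|\le C\,\frac{h^2}{S^2}\exp\Big(-\frac{cS^2t}{h^3}\Big).
\]
\end{lemma}

\begin{proof}
Let $Q(z)=\E z^X$, so that $\sum_tu(t)z^t=1/(1-Q(z))$ for $|z|<1$. Put $\lambda=c_1S^2/h^3$, with $c_1>0$ small. Consider $z=e^{w}$, where $w=a+ib$, $0\le a\le\lambda$ and $|b|\le\pi$.

Suppose that $|b|\le1/(3h)$. We have
\[
Q(z)-1=w\int_0^1\E\big[Xe^{xwX}\big]\,\mathrm{d}x .
\]
As $h\le X\le3h$, the integrand has real part at least $h\cos1$. Hence $|Q(z)-1|\ge h|w|/2$.

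Suppose that $|b|\ge1/(3h)$. The bound on $\varphi$ gives $|Q(e^{ib})|\le1-c_2S^2/h^2$. Also
\[
|Q(z)-Q(e^{ib})|\le e^{3h\lambda}-1\le6c_1S^2/h^2 .
\]
For $c_1\le c_2/12$ we get $|1-Q(z)|\ge c_2S^2/(2h^2)$.

Thus the only zero of $1-Q$ in $|z|\le e^\lambda$ is the simple zero $z=1$, where $Q'(1)=h+S$. On the circle $|z|=e^\lambda$ we have $|1-Q|\ge cS^2/h^2$. The lemma follows by applying the residue theorem to $z^{-t-1}/(1-Q(z))$ on this circle.
\end{proof}

We return to $S=\lceil\sqrt h\,\rceil$. Since $\cov_\zeta(t)=(u(|t|)-1/\ell)/\ell$, the lemma gives
\begin{equation}\label{eq:covzeta}
|\cov_\zeta(t)|\le Ce^{-c|t|/h^2}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:junction}}
By symmetry, we may assume that $t\ge0$.

\step{Step 1. Very large lags.}
Let $t>h^2\log^2h$. Then $\aut_y(t)=0$. The function $\aut_\chi$ is supported in $(-h,h)$ and has $\ell^1$ norm at most $h^2$. By \eqref{eq:covzeta}, with $x=t/h^2>\log^2h$,
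\[
\sqrt t\,|\cov_{\chi*\zeta}(t)|\le Ch^3\sqrt x\,e^{-cx}\le C .
\]
From now on, $0\le t\le h^2\log^2h$.

\step{Step 2. Decomposition into cycles.}
Let $X_0,X_1,\dots$ be independent with law $\mathcal L(h,S)$, and put $\tau_j=X_0+\dots+X_{j-1}$. On a renewal cycle of length $X_j$, the process $Z=\chi*\zeta-d$ is a translate of
\[
R_j=y-d\one_{[h,X_j)} .
\]
We have $|R_j|\le1$ and
\[
\|\widehat{R_j}\|_\infty\le\sqrt h\log h+2S\le2\sqrt h\log h .
\]
Averaging over the position of the origin in its cycle gives $\E Z(0)=\E\widehat{R_0}(0)/\ell$ and
\begin{equation}\label{eq:cycles}
\begin{gathered}
\cov_{\chi*\zeta}(t)=\frac1\ell\sum_{j\ge0}I_j-(\E Z(0))^2,\\
I_j:=\E\sum_xR_0(x)R_j(x+t-\tau_j).
\end{gathered}
\end{equation}
The squared mean is at most
\[
\frac{4\log^2h}h\le\frac{C\log^3h}{\sqrt{h+t}} .
\]
Moreover, $I_0=\aut_y(t)+O(S)$ and $|\aut_y(t)|\le h$, and both $I_0$ and $\aut_y(t)$ vanish for $t\ge3h$. Therefore
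\[
\Big|\frac{I_0}\ell-\frac{\aut_y(t)}h\Big|\le\frac C{\sqrt{h+t}} .
\]
It remains to bound $\ell^{-1}\sum_{j\ge1}|I_j|$.

\step{Step 3. The size of one term.}
For $j\ge2$, Parseval's formula and independence give
\[
I_j=\int_\T\E\Big[\overline{\widehat{R_0}(\theta)}\,e(X_0\theta)\Big]\,\varphi(\theta)^{j-1}\,\E\big[\widehat{R_j}(\theta)\big]\,e(-t\theta)\,\mathrm{d}\theta .
\]
For $j=1$, replacing $R_0$ by $y$ changes $I_1$ by at most $2S$. The resulting expression equals
\[
\int_\T\overline{\widehat y(\theta)}\,\varphi(\theta)\,\E\big[\widehat{R_1}(\theta)\big]\,e(-t\theta)\,\mathrm{d}\theta .
\]
In both cases \eqref{eq:phi} yields
\begin{equation}\label{eq:oneterm}
\frac{|I_j|}\ell\le\frac{C\log^2h}{\sqrt{hj}}\qquad(j\ge1).
\end{equation}

\step{Step 4. The number of relevant terms.}
Each $R_j$ is supported in $[0,3h)$, so
\[
|I_j|\le3h\,\PP(|\tau_j-t|<3h).
\]
Since $jh\le\tau_j\le3jh$, a non-zero term with $j\ge1$ satisfies
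\[
h+t\le7hj\qquad\text{and}\qquad j<t/h+3\le2h\log^2h .
\]
For these $j$ we have $S\sqrt j\log h\le3h\log^2h$, and Hoeffding's inequality gives
\[
\PP\big(|\tau_j-j\ell|>3h\log^2h\big)\le2e^{-\log^2h}.
\]
Hence the indices with $|t-j\ell|>6h\log^2h$ contribute at most
\[
Ch\log^2h\cdot e^{-\log^2h}\le C/\sqrt{h+t}
\]
to $\ell^{-1}\sum|I_j|$. There are $O(\log^2h)$ other indices. By \eqref{eq:oneterm}, each of them contributes at most $C\log^2h/\sqrt{h+t}$. The proposition follows. \qed

\section{Periodic blocks}\label{sec:blocks}

\subsection{Proof of Proposition~\ref{prop:cov}}
In this proof constants may depend on $s$ and $h$, but not on $H$. Thus $u(t)=1/\ell+O(e^{-ct})$, where $u$ is the renewal sequence of $\zeta^0$, and $\cov_\zeta(t)=O(e^{-c|t|})$. Again we take $t\ge0$.

\step{Step 1. Conditioning on the positions and periods of the blocks.}
Let $\mathcal F$ be the $\sigma$-algebra generated by the endpoints and the primes of all blocks. For $x\in\Z$, let $p(x)$ be the prime of the block containing $x$. Let $w(x)\in[0,p(x))$ be the distance from the start of that block to $x$, reduced modulo $p(x)$.

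Call $x$ \emph{excluded} if $w(x)>p(x)-h$, or if $x$ is one of the last $h-1$ sites of its block. Then $\xi(x)=1$ exactly when $x$ is not excluded and $w(x)$ belongs to the renewal set $\zeta^0$ of its block. Put
\[
\epsilon(x)=e^{-cw(x)}+\one\{x\text{ is excluded}\}.
\]
The sum of $\epsilon$ over a block of length $\Lambda$ is $O(\Lambda/H)$. By stationarity, $\E\epsilon(x)=O(1/H)$. As $\E[\xi(0)\mid\mathcal F]=1/\ell+O(\epsilon(0))$, we obtain
\[
\kappa=1/\ell+O(1/H).
\]

Let $\Omega_t$ be the event that $0$ and $t$ lie in the same block, and put $\Delta=w(t)-w(0)$. Different blocks use independent renewal sets. So, outside $\Omega_t$,
\[
\E[\xi(0)\xi(t)\mid\mathcal F]=\ell^{-2}+O(\epsilon(0)+\epsilon(t)).
\]
On $\Omega_t$, if neither site is excluded, this conditional expectation equals
\[
u\big(\min\{w(0),w(t)\}\big)\,u(|\Delta|).
\]
Hence everywhere on $\Omega_t$ it is $\ell^{-2}+\cov_\zeta(\Delta)+O(\epsilon(0)+\epsilon(t))$. Therefore, uniformly in $t$,
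\begin{equation}\label{eq:covxi}
\cov_\xi(t)=\E\big[\cov_\zeta(\Delta)\one_{\Omega_t}\big]+O(1/H).
\end{equation}

\step{Step 2. The range $0\le t\le H/2$.}
With probability $1-O(t/H)$, no site $x\in[1,t]$ has $w(x)=0$. In that case $\Omega_t$ holds and $\Delta=t$. On the rest of $\Omega_t$ we have $|\Delta|=p(0)-t\ge H/2$. Since $t\,\cov_\zeta(t)$ is bounded, \eqref{eq:covxi} gives
\[
\cov_\xi(t)=\cov_\zeta(t)+O(1/H).
\]

\step{Step 3. The range $H/2<t\le K\log^2H$.}
On $\Omega_t$, the prime $p(0)$ divides $t-\Delta$. This prime is uniform in $\mathcal P$, because the length of a block is independent of its prime. For $|k|\le H/4$, the integer $t-k$ lies in $[1,H^{3/s}]$, so it has at most $3/s$ divisors in $\mathcal P$. Thus
\[
\E\big[|\cov_\zeta(\Delta)|\one_{\Omega_t}\big]\le\sum_{k\in\Z}|\cov_\zeta(k)|\,\PP\big(p(0)\text{ divides }t-k\big)=O\Big(\frac{\log H}H\Big).
\]
In this range $\cov_\zeta(t)$ is exponentially small in $H$. Together with Step 2, this proves
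\[
|\cov_\xi(t)-\cov_\zeta(t)|=O(H^{-1}\log H)\qquad(0\le t\le K\log^2H).
\]
Now $K\log^2H\asymp H^{2/s}\log^5H$. So, for the same $t$,
\[
\psi_s(t)\ge cH^{-1}(\log H)^{4-5s/2}\ge cH^{-1}(\log H)^{3/2}.
\]
The ratio in the proposition is therefore $O((\log H)^{-1/2})$ on this range.

\step{Step 4. The range $t>K\log^2H$.}
Let $U$ be the renewal sequence of the law $\mathcal L(K,K)$. Lemma~\ref{lem:renewal} gives $U(x)=1/(2K)+O(e^{-cx/K})$. Let $q(i)$ be the probability that $i$ belongs to the subset carried by a block, so that $\kappa=\sum_{0\le i<3K}q(i)/(2K)$.

Let $b\in[1,3K]$ be the start of the first block to the right of $0$. Conditionally on $b$ and on all blocks to its left, the mean of $\xi(t)$ is
\[
\sum_{0\le i<3K}q(i)\,U(t-b-i)=\kappa+O(Ke^{-ct/K}).
\]
Hence $\cov_\xi(t)=O(Ke^{-ct/K})$, which proves exponential decay for fixed $H$.

With $x=t/K>\log^2H$, we get $t|\cov_\xi(t)|=O(K^2xe^{-cx})$. This tends to zero uniformly as $H\to\infty$, and so does $t|\cov_\zeta(t)|$. Since $\psi_s(t)\ge c/t$, the proof is complete. \qed

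\subsection{Proof of Proposition~\ref{prop:loc}}
By the assumption on $\nu$, any function $f$ supported in an interval of $h'$ integers satisfies
\begin{equation}\label{eq:orth}
\int_\T|\widehat f|^2\,\mathrm{d}\nu=\sum_x|f(x)|^2 .
\end{equation}

\step{Step 1. Averaging along the periods.}
Put $L=\lceil W/H\rceil$ and $J=\lceil3\log_2H\rceil$. Let $\omega$ be the $J$-fold convolution of the uniform distribution on $[0,L)$. Write $D=\bigsqcup_{p\in\mathcal P}D^{(p)}$, where $D^{(p)}$ consists of the points of $D$ in blocks with prime $p$. Define
\[
F(x)=\sum_{p\in\mathcal P}\sum_k\omega(k)\,\one_{D^{(p)}}(x-kp).
\]
If $\theta\notin E(H)$, then $\|p\theta\|>H/W\ge1/L$ for every $p\in\mathcal P$. Hence
\[
|\widehat\omega(p\theta)|\le(2L\|p\theta\|)^{-J}\le H^{-3}.
\]
By \eqref{eq:orth} and the triangle inequality,
\begin{equation}\label{eq:Ftail}
\|\widehat F\|_{L^2(\T\setminus E(H),\nu)}\le H^{-3}\sum_{p\in\mathcal P}\sqrt{\#D^{(p)}}\le H^{-2}\sqrt{h'} .
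\end{equation}

\step{Step 2. The error made by averaging.}
All the shifts $kp$ in the definition of $F$ lie in $[0,K']$, where $K'=2JW$. For large $H$,
\[
K'+h\le CK/\log H<K .
\]
The interval $[x-K',x]$ meets at most two blocks, so $0\le F\le2$.

Call $0$, $h'$ and the starts of blocks between them \emph{cut points}. There are at most $4h'/K$ of them. Suppose that $x$ is farther than $K'+h$ from every cut point. If $x\notin[0,h']$, then $F(x)=\one_D(x)=0$. Otherwise $[x-K',x]$ lies in a single block, and on this interval $D$ agrees with a set of period $p(x)$. So again $F(x)=\one_D(x)$. It follows that
\[
\sum_x|F(x)-\one_D(x)|^2\le\frac{C(K'+h)h'}K\le\frac{Ch'}{\log H}.
\]
The function $F-\one_D$ is supported in $[0,2h')$. Splitting it into two pieces and applying \eqref{eq:orth}, we get
\[
\int_\T|\widehat F-\widehat{\one_D}|^2\,\mathrm{d}\nu\le\frac{Ch'}{\log H}.
\]
Combined with \eqref{eq:Ftail}, this proves the proposition. \qed

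\section{Sampling the block process}\label{sec:sampling}

\subsection{A concentration lemma}
We use the bounded differences inequality for Markov chains; compare \cite{Mar96}. The version needed here has a short proof.

\begin{lemma}\label{lem:conc}
Let $(Z_x)$ be an irreducible aperiodic Markov chain on a finite state space. Let $\Phi$ be a real function of $n$ states that changes by at most $2$ when one state is changed. Then $\Phi=\Phi(Z_0,\dots,Z_{n-1})$ satisfies
\[
\PP(|\Phi-\E\Phi|>a)\le2e^{-ca^2/n}\qquad(a>0),
\]
where $c>0$ depends only on the transition matrix.
\end{lemma}

\begin{proof}
Two independent copies of the chain, started from any two states, meet after a time whose mean is at most some constant $M$. Let them move together after they meet. This coupling shows that changing the state $Z_i$ changes $\E[\Phi\mid Z_0,\dots,Z_i]$ by at most $2M$. The Doob martingale of $\Phi$ therefore has increments bounded by $2M$, and Azuma's inequality applies.
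\end{proof}

\subsection{Proof of Proposition~\ref{prop:sample}}
Constants may now depend on $s$, $h$ and $H$, but not on $h'$.

\step{Step 1. Choice of the sample.}
Record at each site the data $(\Lambda,p,G)$ of its block and the position of the site in the block. This gives a stationary irreducible Markov chain on a finite state space. It is aperiodic because $\Lambda$ takes consecutive values, and $\xi(x)$ is a function of the state at $x$.

Put $g_0=(\xi-\kappa)\one_{[0,h')}$. Then $\E\widehat{g_0}(\theta)=0$. By the exponential decay of $\cov_\xi$, uniformly in $t$,
\[
\E\,\aut_{g_0}(t)=\max\{h'-|t|,0\}\,\cov_\xi(t)=h'\cov_\xi(t)+O(1).
\]
Apply Lemma~\ref{lem:conc}, with $a=C\sqrt{h'\log h'}$, to $\aut_{g_0}(t)$ for $|t|<h'$. Apply it also to the real and imaginary parts of $\widehat{g_0}(k/h'^2)$ for $0\le k<h'^2$. If $C$ is large, all these quantities are simultaneously within $a$ of their means with positive probability. Fix such a realization.

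The derivative of $\widehat{g_0}$ is at most $2\pi h'^2$ in modulus, so the bound on the grid extends to $\T$, as in Salem and Zygmund \cite{SZ54}. Let $D=\xi\cap[0,h'-h]$ and $g=\one_D-\kappa\one_{[0,h')}$. Since $g$ and $g_0$ differ at no more than $h$ sites,
\begin{equation}\label{eq:g}
\|\widehat g\|_\infty+\sup_{t\in\Z}|\aut_g(t)-h'\cov_\xi(t)|=O\big(\sqrt{h'\log h'}\big).
\end{equation}

\step{Step 2. Insertion of a word.}
Let $\chi$ be a word of length $h$. As $\xi$ is $h$-separated, $\chi*\xi$ takes only the values $0$ and $1$. So its mean $d$ lies in $[0,1]$.

The difference
\[
y-\chi*g=\kappa\,\chi*\one_{[0,h')}-d\one_{[0,h')}
\]
is bounded by $1$ and supported in $[0,h)\cup[h',h'+h)$. Consequently
\[
\widehat y=\widehat\chi\,\widehat g+O(1),\qquad \aut_y=\aut_\chi*\aut_g+O(1).
\]
By \eqref{eq:g}, both $\|\widehat y\|_\infty$ and $\sup_t|\aut_y(t)-h'\cov_{\chi*\xi}(t)|$ are $O(\sqrt{h'\log h'})$, uniformly in $\chi$.

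For large $h'$ this gives \eqref{eq:S1}, and it gives \eqref{eq:S2} for $|t|\le h'$. For $|t|>h'$ we have $\aut_y(t)=0$, and \eqref{eq:S2} follows from the exponential decay of $\cov_\xi$. \qed

\section{The construction of the transformation}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\leavevmode

\step{Step 1. Choice of the parameters.}
Take an integer $h_0\ge\max\{h_*,100\}$. Suppose that $h_m$ has been chosen. Let $\zeta_m=\zeta_{h_m}$, and let $\xi_m$ and $\kappa_m$ be the objects of \S\ref{sec:blockdef} for $h=h_m$ and $H=H_m$. We take $H_m$ so large that Propositions~\ref{prop:loc} and \ref{prop:sample} apply, that
\begin{equation}\label{eq:H2}
\log H_m\ge2^mh_m^2,\qquad \kappa_mh_m\ge1-\tfrac32h_m^{-1/2},
\end{equation}
and that, for every word $\chi$ of length $h_m$,
\begin{equation}\label{eq:H1}
|\cov_{\chi*\xi_m}(t)-\cov_{\chi*\zeta_m}(t)|\le2^{-m}\psi_s(t)\qquad(t\in\Z).
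\end{equation}
Proposition~\ref{prop:cov} permits this choice. Indeed, the function inside the absolute value is $\aut_\chi*(\cov_{\xi_m}-\cov_{\zeta_m})$, and $\psi_s(t+x)\le C(s,h_m)\psi_s(t)$ for $|x|<h_m$.

Next choose a large $h_{m+1}\ge\max\{h_m^2,K\}$, and let $D_m$ be the set given by Proposition~\ref{prop:sample} with $h'=h_{m+1}$. Applying \eqref{eq:S1} to $\chi=\one_{\{0\}}$ at $\theta=0$ gives
\[
|r_m-\kappa_mh_{m+1}|\le\sqrt{h_{m+1}}\log h_{m+1}.
\]
So we may also require that $r_m\ge2$ and
\begin{equation}\label{eq:rm}
\frac{r_mh_m}{h_{m+1}}\ge1-2h_m^{-1/2}\ge\frac12 .
\end{equation}
Then \eqref{eq:finite} holds. Let $T$ be the resulting rank one transformation.

\step{Step 2. The correlations as a limit of model covariances.}
Fix $n\ge0$. Put $\chi_n=\one_{\{0\}}$ and $\chi_{m+1}=\chi_m*\one_{D_m}$ for $m\ge n$. Then $\chi_m$ is the word of length $h_m$ marking those levels of the $m$-th tower that lie in $B_n$. Hence
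\[
\mu(B_n)=\mu(B_m)\sum_x\chi_m(x),
\]
and
\[
\mu(B_n\cap T^tB_n)=\mu(B_m)\big(\aut_{\chi_m}(t)+O(|t|)\big).
\]
Define
\[
\Gamma_m=\cov_{\chi_m*\xi_m},\qquad d_m=\kappa_m\sum_x\chi_m(x),\qquad y_{m+1}=\chi_{m+1}-d_m\one_{[0,h_{m+1})} .
\]
Recall that $h_m\mu(B_m)\to1$. By \eqref{eq:S1} at $\theta=0$, we have $d_m\to\mu(B_n)$. Expanding $\aut_{y_{m+1}}$ and using \eqref{eq:S2}, we find for each fixed $t$ that
\begin{equation}\label{eq:limit}
\begin{aligned}
\lim_{m\to\infty}\Gamma_m(t)&=\lim_{m\to\infty}\frac{\aut_{y_{m+1}}(t)}{h_{m+1}}\\
&=\mu(B_n\cap T^tB_n)-\mu(B_n)^2=:\Gamma(t).
\end{aligned}
\end{equation}

\step{Step 3. Comparison of consecutive stages.}
By \eqref{eq:S1}, Proposition~\ref{prop:junction} applies with $h=h_{m+1}$, $\chi=\chi_{m+1}$ and $d=d_m$. We pass through the four functions
\[
\Gamma_m,\qquad\frac{\aut_{y_{m+1}}}{h_{m+1}},\qquad\cov_{\chi_{m+1}*\zeta_{m+1}},\qquad\Gamma_{m+1},
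\]
using in turn \eqref{eq:S2}, Proposition~\ref{prop:junction} and \eqref{eq:H1}. The result is
\begin{equation}\label{eq:incr}
|\Gamma_{m+1}(t)-\Gamma_m(t)|\le\frac{C\log^4h_{m+1}}{\sqrt{h_{m+1}+|t|}}+2^{-m-1}\psi_s(t),
\end{equation}
with $C$ absolute.

\step{Step 4. Proof of part (i).}
Since $\log h_{m+1}\ge2\log h_m$, we have
\[
\sum_{m\ge0}\frac{\log^4h_m}{\sqrt{h_m+|t|}}\le C\psi_1(t)\le C\psi_s(t).
\]
To see this, sum separately over $h_m\le3+|t|$ and over $h_m>3+|t|$. Each part is bounded by a constant times its extreme term.

The initial function $\Gamma_n=\cov_{\xi_n}$ decays exponentially. Summing \eqref{eq:incr} over $m\ge n$ and using \eqref{eq:limit}, we conclude that
\[
|\Gamma(t)|\le C_n\psi_s(t)\qquad(t\in\Z).
\]
Two finite unions of levels $A,A'$ can be written as unions of levels of one tower, say the $n$-th. Then $\mu(A\cap T^tA')-\mu(A)\mu(A')$ is a finite sum of terms $\Gamma(t+x)$ with $|x|<h_n$. This proves the estimate in (i). Mixing follows because the indicators of levels span a dense subspace.

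\step{Step 5. Proof of part (ii).}
Let $E_m=E(H_m)$ be the set \eqref{eq:E}. It is a union of at most $2H_m^2$ arcs of length $2H_m^{-2/s}/\log H_m$. For $m\ge n$, iterating \eqref{eq:riesz} gives
\[
\sigma_n=\Big(\prod_{i=n}^{m}\frac{|\widehat{\one_{D_i}}|^2}{r_i}\Big)\sigma_{m+1}.
\]
The product of the factors with $i<m$ is at most $r_n\cdots r_{m-1}\le h_m$. Apply Proposition~\ref{prop:loc} with $\nu=\sigma_{m+1}$, and then use \eqref{eq:rm} and \eqref{eq:H2}:
\[
\sigma_n(\T\setminus E_m)\le\frac{h_m}{r_m}\cdot\frac{Ch_{m+1}}{\log H_m}\le\frac{2Ch_m^2}{\log H_m}\le2^{1-m}C .
\]
By the Borel--Cantelli lemma, every $\sigma_n$ is carried by $E=\liminf_mE_m$. The indicators of levels span a dense subspace, so $E$ carries the spectrum.

Finally, for each $M$, the set $\bigcap_{m\ge M}E_m$ is covered by the arcs of $E_m$ for every $m\ge M$. The sum of the $s$-th powers of their lengths is at most $4(\log H_m)^{-s}$, which tends to zero. Hence $\mathcal H^s(E)=0$. \qed

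\subsection{Proof of Theorem~\ref{thm:zero}}
Replacing $\rho(t)$ by $\min\{\rho(t),1/\log(2+t)\}$, we may assume that $\rho(t)\to0$. Put
\[
\rho_1(t)=\min\{\rho(k):1\le k\le2|t|+1\}.
\]
The hypothesis on $\rho$ gives $\psi_s\le C_s\rho_1$ for every $s\in(0,1]$.

Run the construction above with $s=s_m=1/(m+1)$ at stage $m$. By Proposition~\ref{prop:cov}, we may choose $H_m$ so that \eqref{eq:H1} holds with $\rho_1$ in place of $\psi_s$. Steps 2--4 then give $|\Gamma(t)|\le C_n\rho_1(t)$. Since $\rho_1(t+x)\le\rho(|t|)$ whenever $t\ne0$ and $|x|\le|t|/2$, the stated rate follows, and $T$ is mixing.

As in Step 5, the spectrum is carried by $\liminf_mE_m$. Now $E_m$ is a union of at most $2H_m^2$ arcs of length at most $2H_m^{-2(m+1)}$. So this set has Hausdorff dimension zero. \qed

\end{document}
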